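\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}

\title{Simpler proofs of the Kim--Yip--Yoo bounds for shifted \\ multiplicative subgroups and Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the two principal theorems of Kim, Yip, and Yoo on product sets in shifted powers. First, we obtain their bound for product sets in a shifted multiplicative subgroup of a finite field from one interpolation identity. Second, we prove their main theorem on $M_k(n)$, the largest size of a set of positive integers whose pairwise products become $k$-th powers after adding $n$. We do so in the stronger form $M_k(n)<\frac2k\log_2 n+73$, valid for all $k\ge3$ and $n\ge1$. The key point is that the $k$-th roots form an integer matrix with a small nonzero determinant. This argument needs no finite fields, no sieve, no primes in arithmetic progressions, and no form of Roth's theorem.
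\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $d\ge2$ divide $q-1$, and let $S_d$ be the group of nonzero $d$-th powers in $\F_q$. Suppose that $|A|,|B|\ge2$ and that a nonzero shift of the product set $AB$ lies in $S_d\cup\{0\}$. Character sum estimates going back to Vinogradov give $|A||B|\ll q$. Building on work of Hanson and Petridis \cite{HP} on sumsets, Kim, Yip, and Yoo replaced $q$ by essentially $|S_d|$.

\begin{theorem}[{\cite[Theorem 1.1]{KYY}}]\label{thm:field}
Let $A,B\subset\F_q^*$ with $|A|,|B|\ge2$, and let $\lambda\in\F_q^*$ satisfy $AB+\lambda\subset S_d\cup\{0\}$. If $q\ne p$, suppose also that $p\nmid\binom{|A|-1+|S_d|}{|A|}$. Then
\[
|A||B|\le |S_d|+|B\cap(-\lambda A^{-1})|+|A|-1.
\]
If $\lambda\in S_d$, then $|A||B|\le |S_d|+|B\cap(-\lambda A^{-1})|-1$.
\end{theorem}

In \cite{KYY}, this result is the first step towards a bound on Diophantine tuples over the integers, which the authors call their main theorem. In this paper, we reprove both results in full, independently of each other.

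The proofs of Theorem~\ref{thm:field} in \cite{KYY,KYY2} use Stepanov's method: one solves a Vandermonde system, builds an auxiliary polynomial from the solution, shows that it is nonzero, and computes its order of vanishing on $B$. Our proof is the transpose of that argument. It keeps the exponent, the multiplicities, and the local identity of \cite{HP,KYY}, but interpolates on $B$ instead of $A$. The Vandermonde system and the nonvanishing step then disappear, and the second assertion becomes a special case of the first. The saving here is modest, since the method of \cite{HP} already has short presentations; see \cite[Section 3.1]{C}. Over the integers the saving is much larger, and the method is different.

\subsection{Diophantine tuples over integers}
Let $n\ge1$ and $k\ge2$. A set of positive integers has \emph{property $D_k(n)$} if $ab+n$ is a $k$-th power for any two distinct elements $a,b$ of the set. Let $M_k(n)$ be the supremum of the sizes of such sets. For fixed $k\ge3$, B\'erczes, Dujella, Hajdu, and Luca \cite{BDHL} bounded $M_k(n)$ by a power of $n$, and Dixit, Kim, and Murty \cite{DKM} proved that $M_k(n)\ll_k\log n$. To state the refinement in \cite{KYY}, put
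\[
\eta_k=\min_{\mathcal I}\frac{|\mathcal I|}{T_{\mathcal I}^2},\qquad T_{\mathcal I}=\sum_{i\in\mathcal I}\sqrt{\gcd(i-1,k)},
\]
where $\mathcal I$ runs over the nonempty subsets of $\{1\le i\le k:\gcd(i,k)=1,\ \gcd(i-1,k)>1\}$.

\begin{theorem}[{\cite[Theorem 1.2]{KYY}}]\label{thm:KYY}
There is a constant $c'>0$ such that, as $n\to\infty$,
\[
M_k(n)\le\Big(\frac{2k}{k-2}+o(1)\Big)\eta_k\phi(k)\log n,
\]
uniformly for $k\ge3$ with $\log k\le c'\sqrt{\log\log n}$.
\end{theorem}

The original proof combines Theorem~\ref{thm:field}, a second Stepanov construction for restricted products, Gallagher's larger sieve, the Siegel--Walfisz theorem, and a quantitative Roth theorem. We use none of these, and we obtain more.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $n\ge1$, we have $M_k(n)<\dfrac{2}{k}\log_2 n+73$.
\end{theorem}

Theorem~\ref{thm:main} gives Theorem~\ref{thm:KYY} without the term $o(1)$, throughout the much longer range $3\le k\le(\log n)/66$. Its proof splits a tuple into two halves $\{a_i\}$ and $\{b_j\}$ of size $m$, and considers the integer matrix $\big((a_ib_j+n)^{1/k}\big)$. If the elements are at most $n^3$ and lie on one side of $\sqrt n$, then its determinant is nonzero and has size at most about $n^{m/k}4^{-m^2}$. This bounds $m$. A classical integral shows that at most $31$ elements exceed $n^3$.

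\subsection{Related work}
Playing the integrality of a determinant against its smallness is the idea of the determinant method of Bombieri and Pila \cite{BP}. The matrices $\big((1+x_iy_j)^s\big)$ are known to be nonsingular for nonintegral $s$; see Jain \cite{J}. We obtain nonvanishing and an upper bound together, by a standard row reduction from the theory of total positivity \cite{K}. For $m=2$, our determinant gives the gap principle of Gyarmati \cite{G}; see also \cite[Lemma 2.4]{DKM}. Tsang and Yip \cite{TY} use a different determinant, that of the singular matrix $(a_ib_j+n)$, for polynomial tuples and for a conditional bound over the integers. We have not found the determinant of $k$-th roots of unbounded order used for this problem.

Our treatment of large elements is a crude form of the hypergeometric method of Thue and Siegel. Absolute bounds for the number of large elements are known from results on Thue inequalities \cite{Y}; we include a direct proof to keep the paper self-contained.

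Finally, Cochrane \cite{C} recently broke the square-root barrier for sumsets in subgroups of prime fields. Combined with the larger sieve, his theorem should lower the power of $\log n$ for fixed $k$. That route keeps the sieve and needs a more elaborate Stepanov argument, and we do not pursue it.

\medskip
\textbf{Notations.} We write $\phi$ for Euler's function, $\tau$ for the divisor function, and $\log$ for the natural logarithm. For $x=(x_1,\dots,x_m)$, we put $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Roots of positive numbers are positive.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:back} lists the classical facts we quote, and Section~\ref{sec:det} estimates two determinants. Section~\ref{sec:field}, which needs neither of these, proves Theorem~\ref{thm:field}. Section~\ref{sec:int} proves Theorems~\ref{thm:main} and~\ref{thm:KYY}.

\section{Background}\label{sec:back}

We quote three elementary facts. The first is Hadamard's inequality: a real $m\times m$ matrix with entries in $[-1,1]$ has determinant at most $m^{m/2}$ in absolute value. The second is the Chebyshev-type bound \cite{H}
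\begin{equation}\label{eq:lcm}
\operatorname{lcm}(1,2,\dots,N)\le3^N.
\end{equation}
The third is Menon's identity \cite{M},
\begin{equation}\label{eq:menon}
\sum_{\substack{1\le i\le k\\ \gcd(i,k)=1}}\gcd(i-1,k)=\phi(k)\tau(k),
\end{equation}
which we use only to compare the constants in Theorems~\ref{thm:KYY} and~\ref{thm:main}.

\section{Preliminary estimates for determinants}\label{sec:det}

The first estimate is classical.

\begin{lemma}\label{lem:vand}
If $x_1,\dots,x_m\in[0,1]$, then $|\Delta(x)|\le m^{m/2}\,2^{-(m-1)^2}$.
\end{lemma}

\begin{proof}
Write $2x_i-1=\cos\varphi_i$. For $j\ge1$, the function $\cos j\varphi$ is a polynomial in $x=(1+\cos\varphi)/2$ of degree $j$ with leading coefficient $2^{2j-1}$. Hence $\det\big(\cos((j-1)\varphi_i)\big)_{i,j=1}^m=2^{(m-1)^2}\Delta(x)$, and Hadamard's inequality applies.
\end{proof}

\begin{lemma}\label{lem:det}
Let $s<1$ with $s\ne0$. Let $0\le x_1<\dots<x_m\le1$ and $0\le y_1<\dots<y_m\le1$. Then
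\[
D_s(x,y):=\det\big((1+x_iy_j)^s\big)_{i,j=1}^m=\kappa\,\Delta(x)\Delta(y)\prod_{j=1}^{m-1}\binom sj
\]
for some $\kappa$ with $0<\kappa\le\max\{1,2^s\}$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\ge2$ and $\Omega=\prod_{i=1}^{m-1}(x_i,x_{i+1})$. If $g_1=1$ and $g_2,\dots,g_m$ are smooth, then taking differences of consecutive rows gives
\begin{equation}\label{eq:rows}
\det\big(g_j(x_i)\big)_{i,j=1}^m=\int_\Omega\det\big(g_{j+1}'(t_i)\big)_{i,j=1}^{m-1}\,dt.
\end{equation}
The choice $g_j(t)=t^{j-1}$ shows that
\begin{equation}\label{eq:vint}
\int_\Omega\Delta(t)\,dt=\frac{\Delta(x)}{(m-1)!}.
\end{equation}
Next, put $w(t)=1+y_1t$ and choose $g_j(t)=\big((1+y_jt)/w(t)\big)^s$, so that
\[
g_j'(t)=s(y_j-y_1)(1+y_jt)^{s-1}w(t)^{-s-1}.
\]
With $y^*=(y_2,\dots,y_m)$, equation \eqref{eq:rows} becomes
\begin{equation}\label{eq:rec}
D_s(x,y)=s^{m-1}\prod_{j=2}^m(y_j-y_1)\int_\Omega W(t)D_{s-1}(t,y^*)\,dt,
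\qquad W(t)=\frac{\prod_{i=1}^m w(x_i)^s}{\prod_{i=1}^{m-1}w(t_i)^{s+1}}.
\end{equation}
On $[0,1]$, the function $w$ is nondecreasing with values in $[1,2]$. If $s>0$, then $w(x_i)^s\le w(t_i)^s$, so $W(t)\le w(x_m)^s\le2^s$. If $s<0$, then $w(x_{i+1})^s\le w(t_i)^s$, so $W(t)\le w(x_1)^s\le1$.

Since $s-1<0$, the induction hypothesis gives
\[
D_{s-1}(t,y^*)=\kappa(t)\Delta(t)\Delta(y^*)\prod_{j=1}^{m-2}\binom{s-1}j,\qquad 0<\kappa(t)\le1.
\]
Insert this in \eqref{eq:rec}, and use \eqref{eq:vint} and $\frac{s}{j+1}\binom{s-1}{j}=\binom s{j+1}$ for $0\le j\le m-2$. The required formula follows, with $\kappa$ equal to the mean of $W(t)\kappa(t)$ over $\Omega$ with respect to the positive weight $\Delta(t)$.
\end{proof}

\section{Product sets in shifted multiplicative subgroups}\label{sec:field}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Put $m=|A|$ and $N=|S_d|+m-1$. Then $\binom Nm\ne0$ in $\F_q$. For $q\neq p$ this is assumed. For $q=p$, fixing $b\in B$ shows that $m\le|S_d|+1$, so $m\le N\le2|S_d|<p$.

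We prove the first inequality allowing $0\in B$. The second then follows on replacing $B$ by $B\cup\{0\}$, which satisfies the hypothesis when $\lambda\in S_d$.

For $b\in B$, let $e_b=m-1$ if $b\in-\lambda A^{-1}$, and let $e_b=m$ otherwise. We must show that $\sum_b e_b\le N$. Suppose not. Then a polynomial $f$ of degree at most $N$ is determined by its Taylor coefficients $f_{b,j}=[x^j]f(b+x)$ with $b\in B$ and $0\le j<e_b$. Here $[x^j]$ extracts the coefficient of $x^j$. By linear algebra, there are $w_{b,j}\in\F_q$ such that
\begin{equation}\label{eq:interp}
[x^m]f(x)=\sum_{b\in B}\sum_{j<e_b}w_{b,j}f_{b,j}\qquad\text{whenever }\deg f\le N.
\end{equation}
For $a\in A$, $b\in B$, and $j<e_b$, we have $(ab+\lambda)^{N-j}=(ab+\lambda)^{m-1-j}$: either $ab+\lambda\in S_d$, or $ab+\lambda=0$ and both exponents are positive. Thus \eqref{eq:interp} with $f(x)=(ax+\lambda)^N$ says that every $a\in A$ is a root of
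\[
\binom Nm\lambda^{N-m}y^m-\sum_{b\in B}\sum_{j<e_b}w_{b,j}\binom Nj y^j(by+\lambda)^{m-1-j}\in\F_q[y].
\]
Taking $f=1$ gives $\sum_b w_{b,0}=0$, so $0$ is a root as well. But this polynomial has degree exactly $m$, so it cannot have $m+1$ roots.
\end{proof}

\section{Upper bounds on generalized Diophantine tuples over integers}\label{sec:int}

Throughout this section, $k\ge2$, $n\ge1$, and $S$ is a set with property $D_k(n)$.

\subsection{The determinant of $k$-th roots}
Let $m\ge2$, and let $a_1,\dots,a_m,b_1,\dots,b_m$ be distinct elements of $S$ that are either all at most $\sqrt n$ or all greater than $\sqrt n$. Put
\[
x_i=\min\Big\{\frac{a_i}{\sqrt n},\frac{\sqrt n}{a_i}\Big\},\qquad
y_j=\min\Big\{\frac{b_j}{\sqrt n},\frac{\sqrt n}{b_j}\Big\},
\]
and label the elements so that both sequences increase.

\begin{lemma}\label{lem:key}
With this notation,
\[
1\le\frac{n^{m/k}}{(m-1)!}\cdot\frac{\Delta(x)\Delta(y)}{\prod_{i=1}^m(x_iy_i)^{1/k}}.
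\]
\end{lemma}

\begin{proof}
The number $a_ib_j+n$ equals $n(1+x_iy_j)$ in the first case and $n(1+x_iy_j)/(x_iy_j)$ in the second. Accordingly, the integer $\det\big((a_ib_j+n)^{1/k}\big)$ equals
\[
n^{m/k}D_{1/k}(x,y)\qquad\text{or}\qquad n^{m/k}D_{1/k}(x,y)\prod_{i=1}^m(x_iy_i)^{-1/k}.
\]
We have $0<\big|\binom{1/k}j\big|\le\frac1{kj}$ for $j\ge1$, and $2^{1/k}\le k$. Hence Lemma~\ref{lem:det} gives
\[
0<|D_{1/k}(x,y)|\le\frac{\Delta(x)\Delta(y)}{(m-1)!}.
\]
The lemma follows, since $x_iy_i\le1$ and a nonzero integer has absolute value at least $1$.
\end{proof}

\begin{proposition}\label{prop:small}
Fewer than $\frac2k\log_2n+42$ elements of $S$ lie in $[1,n^3]$.
\end{proposition}

\begin{proof}
Take $2m\ge4$ elements of $S$, all in $[1,\sqrt n]$ or all in $(\sqrt n,n^3]$. Then $x_1,y_1\ge n^{-5/2}$. Since $x_i-x_1\le x_i^{1/k}$, Lemma~\ref{lem:vand} gives
\[
\frac{\Delta(x)}{\prod_i x_i^{1/k}}\le x_1^{-1/k}\Delta(x_2,\dots,x_m)\le n^{5/(2k)}(m-1)^{(m-1)/2}\,2^{-(m-2)^2},
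\]
and likewise for $y$. By Lemma~\ref{lem:key} and the bound $(m-1)^{m-1}/(m-1)!\le e^{m-1}$,
\[
4^{(m-2)^2}\le n^{(m+5)/k}e^{m-1}\le\big(4n^{1/k}\big)^{m+5}.
\]
As $(m-2)^2>(m+5)(m-9)$, this yields $m<\frac1{2k}\log_2n+10$. So each of the two intervals contains fewer than $\frac1k\log_2n+21$ elements of $S$.
\end{proof}

\subsection{Large elements}
The next lemma forbids a very large gap between two large elements.

\begin{lemma}\label{lem:thue}
Let $k\ge3$. There are no $a,a',b,b'\in S$ with $n\le a<a'$, $a'\ge3$, $b>(a')^{24k}$, and $b'\ge b^8$.
\end{lemma}

\begin{proof}
Suppose that there are. Put $h=(a')^k$, so that $h\ge3^k$, $h\ge3(a')^2$, and $b>h^{24}$. Let $r$ be the integer with $b^{5r/2}\le b'<b^{5(r+1)/2}$; then $r\ge3$. Write
\[
ab+n=u^k,\qquad a'b+n=v^k,\qquad ab'+n=(u')^k,\qquad a'b'+n=(v')^k,
\]
and put
\[
V=a'u^k,\qquad z=\frac{av^k}{a'u^k},\qquad z'=\frac{a(v')^k}{a'(u')^k},\qquad \theta=\Big(\frac z{z'}\Big)^{1/k}=\frac{u'v}{uv'}.
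\]
From $u^k\le a'b$ and $(v')^k\le2a'b'$, we get
\begin{equation}\label{eq:heights}
3V\le hb,\qquad uv'\le(hbb')^{1/3}\le h^{1/3}b^{(5r+7)/6}.
\end{equation}
Since $1-z=\frac{n(a'-a)}{a'(ab+n)}$, we have $1/V\le1-z<1/b$. In the same way, $z<z'<1$ and $1-z'<1/b'$. Thus the rational number $\theta$ is very close to $z^{1/k}$:
\begin{equation}\label{eq:close}
0<\theta-z^{1/k}=\theta\big(1-(z')^{1/k}\big)<1/b'.
\end{equation}

Now consider the integral
\begin{equation}\label{eq:J}
J=\int_z^1(1-t)^r(t-z)^r\,t^{1/k-r-1}\,dt
=\sum_{i,j=0}^r(-1)^{i+j}\binom ri\binom rj\frac{k\,(z^j-z^iz^{1/k})}{k(i-j)+1},
\end{equation}
where the second equality comes from the binomial theorem. On $[z,1]$, we have $1\le t^{1/k-r-1}\le2^{r+1}$ and $(1-t)(t-z)\le(1-z)^2/4$. On the middle third of this interval, both $1-t$ and $t-z$ are at least $(1-z)/3$. Therefore
\[
(hb)^{-2r-1}\le\Big(\frac{1-z}3\Big)^{2r+1}\le J\le(1-z)^{2r+1}\le b^{-2r-1}.
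\]
Let $R$ be the rational number obtained from the sum in \eqref{eq:J} by replacing $z^{1/k}$ with $\theta$. By \eqref{eq:close},
\[
|R-J|\le k4^r/b'\le h^{r+1}b^{-5r/2}<(hb)^{-2r-1}\le J,
\]
where the strict inequality holds because $b^{r/2-1}>h^{12r-24}\ge h^{3r+2}$. Hence $0<R<2b^{-2r-1}$.

Let $\ell=\operatorname{lcm}(1,\dots,kr+1)$, so that $\ell\le3h^r$ by \eqref{eq:lcm}. Then $\ell V^ruv'R$ is a positive integer. However, by \eqref{eq:heights},
\[
\ell V^ruv'R<3h^r\cdot(hb)^r\cdot h^{1/3}b^{(5r+7)/6}\cdot2b^{-2r-1}\le h^{2r+1}b^{-(r-1)/6}<h^{5-2r}<1,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
If $k\ge3$, then at most $31$ elements of $S$ exceed $n^3$.
\end{proposition}

\begin{proof}
Suppose that $n^3<c_1<\dots<c_{32}$ are elements of $S$. Apply Lemma~\ref{lem:key} with $m=2$ to the pairs $\{c_i,c_{i+1}\}$ and $\{c_{i+2},c_{i+3}\}$. Here $\Delta(x)\Delta(y)\le n/(c_ic_{i+2})$, so
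\[
c_ic_{i+1}c_{i+2}c_{i+3}\ge(c_ic_{i+2}/n)^k.
\]
As $3(k-2)\ge k$, it follows that $c_{i+3}\ge c_i^{k-1}c_{i+2}^{k-2}n^{-k}\ge c_i^{k-1}$. Since $(k-1)^7>24k$ and $(k-1)^3\ge8$, we obtain $c_{23}>c_2^{24k}$ and $c_{32}\ge c_{23}^8$. Also $c_2\ge3$, so the elements $c_1,c_2,c_{23},c_{32}$ contradict Lemma~\ref{lem:thue}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:KYY}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the bounds in Propositions~\ref{prop:small} and~\ref{prop:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KYY}]
By the Cauchy--Schwarz inequality and \eqref{eq:menon}, every admissible set $\mathcal I$ satisfies $T_{\mathcal I}^2\le|\mathcal I|\phi(k)\tau(k)$. Since $\tau(k)\le k/2+1$, it follows that
\[
\frac{2k}{k-2}\,\eta_k\phi(k)\ge\frac{2k}{(k-2)\tau(k)}\ge\frac{4k}{k^2-4}>\frac4k.
\]
If $3\le k\le(\log n)/66$, then $73<1.11(\log n)/k$. As $2/\log2<2.89$, Theorem~\ref{thm:main} gives
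\[
M_k(n)<\frac{4\log n}{k}<\frac{2k}{k-2}\,\eta_k\phi(k)\log n.
\]
For any fixed $c'>0$ and all large $n$, this range contains every $k\ge3$ with $\log k\le c'\sqrt{\log\log n}$.
\end{proof}

\begin{remark}
For any $k$ with $\log k\asymp\sqrt{\log\log n}$, Theorem~\ref{thm:main} gives $M_k(n)\ll e^{-c\sqrt{\log\log n}}\log n$ for some $c>0$. This also contains \cite[Theorem 1.3]{KYY}.
\end{remark}

\begin{remark}
Proposition~\ref{prop:small} holds for $k=2$. Dujella \cite{D} showed that a set with property $D_2(n)$ has at most $21$ elements in $[n^3,\infty)$. Hence $M_2(n)<\log_2n+63$ for all $n\ge1$, which may be compared with the bound $(2+o(1))\log n$ of Yip \cite{Y2}. Yip's bound also covers negative shifts, whereas Lemma~\ref{lem:key} needs $n>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDHL} A. B\'erczes, A. Dujella, L. Hajdu, and F. Luca, On the size of sets whose elements have perfect power $n$-shifted products, \emph{Publ. Math. Debrecen} 79 (2011), 325--339.

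\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem{C} A. Cochrane, Breaking the square-root barrier for Paley cliques and bilinear character sums, arXiv:2612.36673.

\bibitem{DKM} A. B. Dixit, S. Kim, and M. R. Murty, Generalized Diophantine $m$-tuples, \emph{Proc. Amer. Math. Soc.} 150 (2022), 1455--1465.

\bibitem{D} A. Dujella, On the size of Diophantine $m$-tuples, \emph{Math. Proc. Cambridge Philos. Soc.} 132 (2002), 23--33.

\bibitem{G} K. Gyarmati, On a problem of Diophantus, \emph{Acta Arith.} 97 (2001), 53--65.

\bibitem{HP} B. Hanson and G. Petridis, Refined estimates concerning sumsets contained in the roots of unity, \emph{Proc. Lond. Math. Soc.} 122 (2021), 353--358.

\bibitem{H} D. Hanson, On the product of the primes, \emph{Canad. Math. Bull.} 15 (1972), 33--37.

\bibitem{J} T. Jain, Hadamard powers of some positive matrices, arXiv:1803.06803.

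\bibitem{K} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{KYY} S. Kim, C. H. Yip, and S. Yoo, Multiplicative structure of shifted multiplicative subgroups and its applications to Diophantine tuples, arXiv:2309.09124.

\bibitem{KYY2} S. Kim, C. H. Yip, and S. Yoo, Multiplicative irreducibility of shifted multiplicative subgroups, \emph{J. Lond. Math. Soc.} 114 (2026), e70688.

\bibitem{M} P. K. Menon, On the sum $\sum(a-1,n)$, $[(a,n)=1]$, \emph{J. Indian Math. Soc.} 29 (1965), 155--163.

\bibitem{TY} K. M. Tsang and C. H. Yip, An absolute bound for generalized Diophantine tuples over polynomial rings, arXiv:2607.01165.

\bibitem{Y} C. H. Yip, Multiplicatively reducible subsets of shifted perfect $k$-th powers and bipartite Diophantine tuples, arXiv:2312.14450.

\bibitem{Y2} C. H. Yip, Improved upper bounds on Diophantine tuples with the property $D(n)$, arXiv:2406.00840.

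\end{thebibliography}

\end{document}
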